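\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gll}{\g_{\ell}}
\newcommand{\gllh}{\widehat{\g}_{\ell}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{\Large\bf Invariant tensors and Segal--Sugawara vectors\\ for Takiff algebras}
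\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gll$ with $\ell\geqslant 1$ be a Takiff algebra associated with a simple Lie
algebra $\g$. We give a short proof of Molev's theorem which provides free generators
of the center of the affine vertex algebra of $\gll$ at the critical level. Every
$\g$-invariant tensor is shown to yield Segal--Sugawara vectors, so that the traces
and the Pfaffian need no individual treatment. The proof uses a grading of the vacuum
module, one quadratic Sugawara operator and the Kostant slice.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $\g$ be a finite-dimensional complex simple Lie algebra and let
$\ell\geqslant 1$ be an integer. The {\em Takiff algebra} $\gll$ is the Lie algebra
$\g\ot\CC[v]/(v^{\ell+1})$. Its symmetric invariants were found by Takiff~\cite{t:ri}
for $\ell=1$ and by Ra\"{\i}s and Tauvel~\cite{rt:ip} in general. Truncated currents
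in several variables were treated by Macedo and Savage~\cite{ms:ip}.

The affine version of the problem asks for the center $\z(\gllh)$ of the vacuum
module at the critical level. For $\g$ itself the answer is the theorem of Feigin and
Frenkel~\cite{ff:ak}. For Takiff algebras of type $A$ it is contained in the work of
Arakawa and Premet~\cite{ap:qm} on centralizers of nilpotent elements; see
also~\cite{m:cc}. Molev~\cite[Theorem~4.4]{m:ce} settled all types. He proved that
$\z(\gllh)$ is freely generated by the translates of the $\ell+1$ top coefficients of
certain polynomials $\tr\Fc(u)^m$, supplemented by a Pfaffian in type $D$.

His proof is the only one for general $\g$ that we know of. Its main step is to
evaluate the action of $\g\,t$ on these coefficients. For the traces this is a
calculation with partial traces and transpositions, based on Wendlandt's
presentation~\cite{w:rm} of $\U(\g)$, and the Pfaffian takes a second calculation.
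Free generation is then derived from the main theorem of \cite{ms:ip}.

We prove the same theorem without evaluating that action. Start with any
$\g$-invariant tensor and let $\Theta$ be one of the associated vectors. It is
$\gll$-invariant by construction. A grading of the vacuum module shows that all
positive modes, apart from those in $\g\,t$, annihilate $\Theta$. A quadratic Sugawara
operator, which is zero at the critical level, then forces $\g\,t$ to annihilate
$\Theta$ as well. Free generation comes from a brief argument with the Kostant slice,
so no result on Takiff algebras is assumed. Along the way we recover the description
of the center of $\U(\gll)$ given in \cite[Theorem~3.5]{m:ce}.

The contribution of this note is the proof of Proposition~\ref{prop:ss}. The other
steps are versions of known arguments, and we include them in full.
Lemma~\ref{lem:inv} is the construction of \cite{rt:ip} written for tensors.
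Proposition~\ref{prop:slice} is due to \cite{rt:ip} and \cite{ms:ip} in the cases we
use; the slice appears in both papers, and the case of jets is also treated by
Eisenbud and Frenkel~\cite{ef:a}. Lemma~\ref{lem:sug} is an instance of the Sugawara
calculation for Lie algebras with a non-degenerate invariant form;
cf.~\cite{fs:ns} and~\cite{br:ts}. The passage to symbols is the usual one, as in
\cite[Secs~3.3 and~3.4]{f:lc} and~\cite{m:ce}. Finally, the idea of letting a
quadratic element control the higher ones has a precedent in the theorem of
Rybnikov~\cite{r:uh} that $\z(\widehat\g)$ is the centralizer of the quadratic
Segal--Sugawara vector. Yakimova~\cite{y:sf} applied that theorem to construct
generators of $\z(\widehat\g)$.

\section{Invariant tensors}
\label{sec:it}

Denote by $n$ the rank of $\g$ and by $h^{\vee}$ its dual Coxeter number. Let
$\langle\ ,\ \rangle$ be the Killing form divided by $2h^{\vee}$ and let
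$J_1,\dots,J_d$ be an orthonormal basis of $\g$. Then
\begin{equation}\label{cas}
\sum_{a=1}^d\,[J_a,[J_a,X]]=2h^{\vee}X,\qquad X\in\g.
\end{equation}
By an {\em invariant tensor} we mean a $\g$-invariant element
\begin{equation}\label{C}
C=\sum c_{a_1\dots a_m}\,J_{a_1}\ot\dots\ot J_{a_m}\in\g^{\ot m},\qquad m\geqslant 1,
\end{equation}
which need not be symmetric. It defines the invariant polynomial function
\[
P_C(Z)=\sum c_{a_1\dots a_m}\,\langle J_{a_1},Z\rangle\cdots\langle J_{a_m},Z\rangle,
\qquad Z\in\g.
\]
A set $\Bc$ of $n$ invariant tensors will be called {\em basic} if the polynomials
$P_C$ with $C\in\Bc$ freely generate $\CC[\g]^{\g}$. Basic sets exist, since one can
polarize the homogeneous generators provided by Chevalley's theorem. The following
choice leads to the elements of \cite{m:ce}.

\begin{example}\label{ex:tr}
Given a representation $\rho:\g\to\mathfrak{gl}_N$, set
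$F_{ij}=-\sum_a\rho(J_a)_{ij}\,J_a$, so that
$\langle F_{ij},Z\rangle=-\rho(Z)_{ij}$. The tensor
\[
\tau_m=\sum_{i_1,\dots,i_m=1}^N F_{i_1i_2}\ot F_{i_2i_3}\ot\dots\ot F_{i_mi_1}
\]
is invariant, because it corresponds to the multilinear form
$(-1)^m\tr\rho(Z_1)\cdots\rho(Z_m)$. If $\g=\mathfrak{o}_{2n}$ is realized by
skew-symmetric matrices and $\rho$ is the vector representation, then
$F_{ij}=e_{ij}-e_{ji}$ in terms of the matrix units. In this case
\[
\pi=\frac{1}{2^n\,n!}\sum_{\sigma\in\mathfrak{S}_{2n}}\sgn\sigma\cdot
F_{\sigma(1)\sigma(2)}\ot\dots\ot F_{\sigma(2n-1)\sigma(2n)}
\]
is also invariant, being the polarization of $(-1)^n\Pf Z$.

Now take $\rho$ to be a nontrivial representation of minimal dimension. Then the
tensors $\tau_m$ with $m$ as in Table~\ref{tab:deg}, together with $\pi$ in type
$D_n$, form a basic set. That is, the polynomials $\tr\rho(Z)^m$, together with
$\Pf Z$ in type $D_n$, freely generate $\CC[\g]^{\g}$. This is standard for the
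classical Lie algebras. For the exceptional ones it follows by Chevalley restriction
from the theorem of Kuin$'$~\cite[\S2.2]{k:pp}, which says that the $m$-th power sums
of the weights of $\rho$ freely generate the invariants of the Weyl group; see also
the account in \cite[Sec.~2]{m:ce}.
\qed
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l||l|l|}
\hline
Type & Values of $m$ & Type & Values of $m$\\
\hline\hline
$A_n$ & $2,3,\dots,n+1$ & $F_4$ & $2,6,8,12$\\
$B_n$, $C_n$ & $2,4,\dots,2n$ & $E_6$ & $2,5,6,8,9,12$\\
$D_n$ & $2,4,\dots,2n-2$ & $E_7$ & $2,6,8,10,12,14,18$\\
$G_2$ & $2,6$ & $E_8$ & $2,8,12,14,18,20,24,30$\\
\hline
\end{tabular}
\caption{Degrees of the trace generators}
\label{tab:deg}
\end{table}

Let $e,h,f$ be a principal $\mathfrak{sl}_2$-triple in $\g$ and let $\s$ be the
centralizer of $f$, so that $\g=[\g,e]\oplus\s$. We will use Kostant's
theorem~\cite{k:lg} that the restriction map $\CC[\g]^{\g}\to\CC[e+\s]$ is an
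isomorphism.

Suppose that $A$ is a finite-dimensional commutative unital $\CC$-algebra with a
chosen basis. A polynomial $P\in\CC[\g]$ extends to a map $\g\ot A\to A$. Its
coordinates in the chosen basis are polynomial functions on $\g\ot A$, which we call
the {\em components} of $P$.

\begin{prop}\label{prop:slice}
If $\Bc$ is a basic set, then the components of the polynomials $P_C$ with $C\in\Bc$
freely generate the algebra $\CC[\g\ot A]^{\g\ot A}$.
\end{prop}

\begin{proof}
The polynomial identity $(d_ZP_C)([X,Z])=0$ remains true for $X,Z\in\g\ot A$, so the
components are invariant. By Kostant's theorem, the map
$(P_C)_{C\in\Bc}:e+\s\to\CC^n$ has a polynomial inverse. The same polynomials invert
its extension $e+\s\ot A\to A^n$. Hence the restrictions of the components freely
generate $\CC[e+\s\ot A]$.

It remains to see that an invariant which vanishes on $e+\s\ot A$ is zero. Such an
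invariant vanishes on the image of the map
\[
(\g\ot A)\times(\s\ot A)\to\g\ot A,\qquad (X,Y)\mapsto\exp(\ad X)(e+Y).
\]
The differential at the origin is $(X,Y)\mapsto[X,e]+Y$. It is surjective, so the
image contains a neighborhood of $e$ and the invariant is zero.
\end{proof}

\section{Casimir elements for Takiff algebras}
\label{sec:ce}

For $X\in\g$ and $0\leqslant r\leqslant\ell$ write $X^{(r)}=Xv^r\in\gll$. Extend the
scalars by a variable $w$ subject to $w^{\ell+1}=0$, and put
\[
X(w)=X^{(\ell)}+X^{(\ell-1)}w+\dots+X^{(0)}w^{\ell}.
\]
For an invariant tensor \eqref{C} define $C_0,\dots,C_{\ell}\in\gll^{\ot m}$ by
\begin{equation}\label{Cw}
\sum c_{a_1\dots a_m}\,J_{a_1}(w)\ot\dots\ot J_{a_m}(w)=\sum_{j=0}^{\ell}C_j\,w^j.
\end{equation}

\begin{lem}\label{lem:inv}
The tensors $C_0,\dots,C_{\ell}$ are $\gll$-invariant.
\end{lem}

\begin{proof}
For $X,Y\in\g$ we have $[Y^{(r)},X(w)]=w^r\,[Y,X](w)$. Therefore, $Y^{(r)}$ takes the
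left hand side of \eqref{Cw} to $w^r$ times the same expression formed from the tensor
$Y\cdot C=0$.
\end{proof}

Let $\theta_j(C)$ be the image of $C_j$ under the multiplication map
$\gll^{\ot m}\to\U(\gll)$. For the basic set of Example~\ref{ex:tr}, the next
statement is \cite[Theorem~3.5]{m:ce}.

\begin{thm}\label{thm:cas}
If $\Bc$ is a basic set, then the elements $\theta_j(C)$ with $C\in\Bc$ and
$0\leqslant j\leqslant\ell$ freely generate the center of $\U(\gll)$.
\end{thm}

\begin{proof}
They are central by Lemma~\ref{lem:inv}. Identify $X^{(\ell-j)}$ with the linear
function on $\gll$ which sends $Z(v)=\sum_i Z_iv^i$ to $\langle X,Z_j\rangle$. This
gives a $\gll$-equivariant isomorphism $\Sr(\gll)\cong\CC[\gll]$, under which $X(w)$
becomes $\langle X,Z(w)\rangle$. So the symbol of $\theta_j(C)$ is the coefficient of
$w^j$ in $P_C(Z(w))$. By Proposition~\ref{prop:slice} with $A=\CC[v]/(v^{\ell+1})$,
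these symbols freely generate $\Sr(\gll)^{\gll}$.

The symbol of any central element is invariant. Hence its filtration degree can be
lowered by subtracting a polynomial in the $\theta_j(C)$, and generation follows by
induction. The top part of a nontrivial relation between the $\theta_j(C)$ would be a
nontrivial relation between their symbols, so there is none.
\end{proof}

\section{Segal--Sugawara vectors}
\label{sec:ss}

Our conventions are those of \cite[Sec.~4]{m:ce}. Equip $\gll$ with the invariant form
$\langle X^{(r)},Y^{(s)}\rangle=\delta_{r0}\,\delta_{s0}\,\langle X,Y\rangle$. The
affine Lie algebra $\gllh=\gll[t,t^{-1}]\oplus\CC K$ has the central element $K$ and
the bracket
\[
\big[X[p],Y[q]\big]=[X,Y][p+q]+p\,\delta_{p,-q}\,\langle X,Y\rangle\,K,
\qquad X,Y\in\gll,
\]
where $X[p]=Xt^p$. Let $V$ be the {\em vacuum module at the critical level}, that is,
the quotient of $\U(\gllh)$ by the left ideal generated by $\gll[t]$ and
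$K+(\ell+1)h^{\vee}$. We identify $V$ with $\U(t^{-1}\gll[t^{-1}])$ by the
Poincar\'e--Birkhoff--Witt theorem.

The vectors in $V$ annihilated by $\gll[t]$ are the {\em Segal--Sugawara vectors}.
They make up the center $\z(\gllh)$ of the vertex algebra $V$. As for any affine vertex
algebra (cf.~\cite[Sec.~3.3]{f:lc}), the center is a commutative subalgebra of
$\U(t^{-1}\gll[t^{-1}])$, stable under the derivation $T:X[p]\mapsto-p\,X[p-1]$. A set
of Segal--Sugawara vectors is {\em complete} if its images under the operators $T^s$
with $s\geqslant 0$ freely generate $\z(\gllh)$.

The value of the level will be used only through the Sugawara operator
\begin{equation}\label{L}
L=\sum_{p\geqslant 0}\,\sum_{r=0}^{\ell}\,\sum_{a=1}^d
J_a^{(\ell-r)}[-p-1]\,J_a^{(r)}[p].
\end{equation}
Only finitely many of its terms act nontrivially on a given vector of $V$.

\begin{lem}\label{lem:sug}
The operator $L$ is zero on $V$.
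\end{lem}

\begin{proof}
Abbreviate the symmetric tensor $\sum_{r,a}J_a^{(\ell-r)}\ot J_a^{(r)}$ to
$\sum_i I_i\ot I^i$. It is $\gll$-invariant by Lemma~\ref{lem:inv}, as it equals
$C_{\ell}$ for $C=\sum_aJ_a\ot J_a$. Thus, for $Y\in\gll$,
\begin{equation}\label{skew}
\sum_i I_i\ot[I^i,Y]=-\sum_i\,[I_i,Y]\ot I^i,
\end{equation}
and this tensor is skew-symmetric. Since
$\sum_i\langle I^i,Y\rangle\,I_i=Yv^{\ell}$, we have
\[
\big[L,Y[-1]\big]=K\,(Yv^{\ell})[-2]+\sum_{p\geqslant 0}\sum_i
\Big(I_i[-p-1]\,[I^i,Y][p-1]+[I_i,Y][-p-2]\,I^i[p]\Big).
\]
The sum over $p$ telescopes by \eqref{skew}. By skew-symmetry and \eqref{cas}, what
is left of it equals
\[
\sum_i I_i[-1]\,[I^i,Y][-1]=\frac12\sum_i\big[I_i,[I^i,Y]\big][-2]
=(\ell+1)\,h^{\vee}\,(Yv^{\ell})[-2].
\]
As $K=-(\ell+1)h^{\vee}$ on $V$, the operator $L$ commutes with all $Y[-1]$. These
elements generate the Lie algebra $t^{-1}\gll[t^{-1}]$, because $[\gll,\gll]=\gll$.
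Since $L$ annihilates the vacuum vector $1$, it annihilates $V$.
\end{proof}

For an invariant tensor $C$ and $0\leqslant j\leqslant\ell$, let $\Theta_j(C)\in V$ be
the image of $C_j$ under the map
\begin{equation}\label{mult}
\gll^{\ot m}\to V,\qquad Y_1\ot\dots\ot Y_m\mapsto Y_1[-1]\cdots Y_m[-1].
\end{equation}

\begin{prop}\label{prop:ss}
For every invariant tensor $C$, the elements $\Theta_0(C),\dots,\Theta_{\ell}(C)$ are
Segal--Sugawara vectors.
\end{prop}

\begin{proof}
Put $\Theta=\Theta_j(C)$. The map \eqref{mult} is $\gll$-equivariant, so
Lemma~\ref{lem:inv} gives $X^{(r)}[0]\,\Theta=0$ for all $X\in\g$ and all $r$.

Grade the Lie algebra $\gllh$, and with it the module $V$, by
\[
\deg X^{(r)}[p]=-p\,\ell-r,\qquad \deg K=0.
\]
For $p<0$ this degree is nonnegative and, since $\ell\geqslant 1$, it is zero only for
the elements $X^{(\ell)}[-1]$. Hence $V$ has no components of negative degree, and its
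component $V_0$ of degree zero consists of the polynomials in the commuting elements
$J_1^{(\ell)}[-1],\dots,J_d^{(\ell)}[-1]$.

We have $\deg X^{(\ell-i)}[-1]=i$, and so $\Theta$ has degree $j\leqslant\ell$. The
operator $X^{(r)}[p]$ lowers degrees by $p\,\ell+r$. For $p\geqslant 1$ this number
exceeds $\ell$, except that it equals $\ell$ when $p=1$ and $r=0$. Therefore, all
$X^{(r)}[p]$ with $p\geqslant 0$ and $(p,r)\ne(1,0)$ annihilate $\Theta$, while the
vectors
\[
Q_a=J_a^{(0)}[1]\,\Theta,\qquad a=1,\dots,d,
\]
belong to $V_0$. Now apply the operator \eqref{L} to $\Theta$. Only the terms with
$(p,r)=(1,0)$ survive, and Lemma~\ref{lem:sug} yields
\[
\sum_{a=1}^d J_a^{(\ell)}[-2]\,Q_a=0.
\]
The $2d$ elements $J_a^{(\ell)}[-1]$ and $J_a^{(\ell)}[-2]$ commute, and they are
algebraically independent by the Poincar\'e--Birkhoff--Witt theorem. The $Q_a$ are
polynomials in the first $d$ of them, and so all $Q_a$ are zero.
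\end{proof}

\begin{remark}
For $\ell=0$ the grading is trivial and the argument gives nothing. The proposition
itself fails in that case; see \cite[Remark~4.2]{m:ce}.
\qed
\end{remark}

Let us write these vectors out for the tensors of Example~\ref{ex:tr}. Let $\Fc(u)$ be
the matrix with the entries $\Fc_{ij}(u)=\sum_{r=0}^{\ell}F_{ij}^{(r)}[-1]\,u^r$. As in
\cite{m:ce}, expand
\[
\tr\Fc(u)^m=\sum_r\Theta_m^{(r)}u^r
\]
and, in type $D_n$,
\[
\Pf\Fc(u)=\sum_{\sigma}\sgn\sigma\cdot
\Fc_{\sigma(1)\sigma(2)}(u)\cdots\Fc_{\sigma(2n-1)\sigma(2n)}(u)=\sum_r\Pi^{(r)}u^r.
\]
Here $\sigma\in\mathfrak{S}_{2n}$ is subject to
$\sigma(1)<\sigma(3)<\dots<\sigma(2n-1)$ and $\sigma(2k-1)<\sigma(2k)$ for all $k$.
In type $D_n$ the matrix $\Fc(u)$ is skew-symmetric and its entries with disjoint pairs
of indices commute, so this sum equals $1/(2^nn!)$ times the sum over the whole of
$\mathfrak{S}_{2n}$. Dividing $\Fc(u)$ by $u^{\ell}$ and comparing with \eqref{Cw},
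where $w$ plays the role of $u^{-1}$, we get
\begin{equation}\label{dict}
\Theta_m^{(m\ell-j)}=\Theta_j(\tau_m)\qquad\text{and}\qquad
\Pi^{(n\ell-j)}=\Theta_j(\pi),\qquad j=0,\dots,\ell.
\end{equation}
The second assertion of the following theorem is \cite[Theorem~4.4]{m:ce}.

\begin{thm}\label{thm:main}
For any basic set $\Bc$, the elements $\Theta_j(C)$ with $C\in\Bc$ and
$0\leqslant j\leqslant\ell$ form a complete set of Segal--Sugawara vectors for $\gll$.

In particular, let $\rho$ be a nontrivial representation of $\g$ of minimal dimension.
Then a complete set is given by the $\Theta_m^{(r)}$ with $m$ as in
Table~\ref{tab:deg} and $m\ell-\ell\leqslant r\leqslant m\ell$, to which in type $D_n$
one adds the $\Pi^{(r)}$ with $n\ell-\ell\leqslant r\leqslant n\ell$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:ss}, all $T^s\Theta_j(C)$ lie in $\z(\gllh)$. The action of
$\gll[t]$ on $V$ preserves the Poincar\'e--Birkhoff--Witt filtration. On
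$\gr V=\Sr(t^{-1}\gll[t^{-1}])$ the element $Y[p]$ acts as the derivation which sends
$X[q]$ to $[Y,X][p+q]$ if $p+q<0$, and to zero otherwise. As in the last paragraph of
the proof of Theorem~\ref{thm:cas}, it is enough to show that the symbols of the
$T^s\Theta_j(C)$ freely generate $(\gr V)^{\gll[t]}$.

Write elements of $\gll[t]$ as $Z(v,t)=\sum_{j,s}Z_{js}\,v^jt^s$ with $Z_{js}\in\g$.
For $X\in\g$ identify the generator $X^{(\ell-j)}[-s-1]$ of $\gr V$ with the linear
function $\langle X,Z_{js}\rangle$. Since the form on $\g$ is invariant, the above
action becomes the action on functions induced by the adjoint action of $\gll[t]$.
Thus $\gr V$ is the increasing union of the $\gll[t]$-stable subalgebras
\[
\CC[\g\ot A_M],\qquad A_M=\CC[v,t]/(v^{\ell+1},t^{M+1}),\qquad M\geqslant 0,
\]
and $\gll[t]$ acts on each of them through its quotient $\g\ot A_M$.

The map $\exp(zT):\gr V\to(\gr V)[[z]]$ is an algebra homomorphism. It takes
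$X(w)[-1]$ to $\sum_{s\geqslant 0}X(w)[-s-1]\,z^s=\langle X,Z(w,z)\rangle$. By
\eqref{Cw}, the symbol of $T^s\Theta_j(C)/s!$ is therefore the coefficient of $w^jz^s$
in $P_C(Z(w,z))$. The coefficients with $j\leqslant\ell$ and $s\leqslant M$ are the
components of $P_C$ for the algebra $A_M$ with its monomial basis. By
Proposition~\ref{prop:slice}, as $C$ runs over $\Bc$, they freely generate the
invariants in $\CC[\g\ot A_M]$. Taking the union over $M$ proves the first assertion.
The second follows from Example~\ref{ex:tr} and \eqref{dict}.
\end{proof}

\end{document}
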